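\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sn}{\mathbb S^n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Funk-Type Transforms on Convex Hypersurfaces]{Funk-Type Transforms on Arbitrary Convex Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A12; Secondary 52A20, 35R11}

\begin{abstract}
We study the transforms that integrate a function on the boundary of a convex body, with respect to surface area, over sections by $k$-planes passing through a fixed center or parallel to a fixed direction. For the round sphere, Agranovsky and Rubin proved that these transforms are injective on continuous functions which are even with a certain weight. We prove injectivity for every convex body, with no smoothness or symmetry, for every center off the boundary, and for all $L^2$ functions that do not change sign along the lines through the center. The exponent $2$ cannot be lowered. We also characterize the bodies for which the kernel has the same form as on the sphere, and we obtain reconstruction formulas.
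\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^{n+1}$ be a convex body, that is, a compact convex set with interior points. Let $M=\partial K$ and $1<k\le n$. This article is concerned with the operators
\begin{equation}\label{def}
(F_af)(\tau)=\int_{M\cap\tau}f\,d\sigma,\qquad (\Pi_af)(\zeta)=\int_{M\cap\zeta}f\,d\sigma .
\end{equation}
Here $\tau$ is a $k$-plane through the point $a$, $\zeta$ is a $k$-plane parallel to the vector $a$, and $d\sigma$ is the $(k-1)$-dimensional surface area. They are called the {\it shifted Funk transform} and the {\it parallel slice transform}. We regard the second one as the transform $F_a$ with center at infinity, and ask which functions are determined by $F_af$.

For $M=\sn$ the answer is known. The case $a=0$ is the theorem of Minkowski, Funk, and Helgason; see \cite{H,Ru15}, where centers on the sphere are treated too. Interior centers were investigated by Salman \cite{Sa}, Quellmalz \cite{Q,Q1}, Rubin \cite{Ru18}, and Agranovsky and Rubin \cite{AR1}. Parallel hyperplanes were considered in \cite{HQ,Ru18a}. The remaining cases were settled by Agranovsky and Rubin in \cite{AR2}. Their main result \cite[Theorems 5.3, 5.4]{AR2} concerns $|a|>1$ and can be stated as follows. Let $\tau_ax$ be the second point of $M$ on the line through $a$ and $x$, and put
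\begin{equation}\label{W}
(W_af)(x)=\left(\frac{|\tau_ax-a|}{|x-a|}\right)^{k-1}f(\tau_ax).
\end{equation}
Then a function $f\in C(\sn)$ with $f=W_af$ can be recovered from $F_af$, and the kernel of $F_a$ in $C(\sn)$ is given by $f=-W_af$. Later Agranovsky \cite{Ag} found another proof and described the pairs of centers that determine all continuous functions on $\sn$.

The proofs in \cite{AR1,AR2,Ag} use projective automorphisms of the ball, which act conformally on the sphere. A general body has no such maps. Palamodov \cite{P} obtained inversion formulas on smooth hypersurfaces that meet each line through $a$ at most once and transversally. His sections carry the Leray measure, for which the problem with a point center reduces to Funk's theorem by central projection. The surface area on a hyperplane section differs from the Leray measure by the factor
\begin{equation}\label{weight}
\sqrt{1-(\nu_x\cdot\xi)^2},
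\end{equation}
where $\nu_x$ and $\xi$ are the unit normals to $M$ and to the hyperplane. On the sphere this factor is constant along each section. In general it is not, and $F_a$ becomes a weighted Radon transform. Such transforms may have a kernel even for smooth positive weights \cite{Bo,GN}. Injectivity is known, for example, for analytic weights \cite{BQ} and for weights that depend weakly on the direction \cite{Ku,Go}. The weight (\ref{weight}) may be discontinuous in $x$, and it degenerates where the lines through $a$ touch $M$.

Call a function $f$ on $M$ {\it $a$-coherent} if, after a change on a null set, it is Borel and $f(x)f(x')\ge0$ whenever $x$ and $x'$ lie on one line through $a$. Functions that are even with respect to $\tau_a$, with any positive weight, have this property. Our main result, Theorem \ref{main}, is the following.

\smallskip
{\it Let $K$ be any convex body, let $a\notin M$ be finite or infinite, and let $1<k\le n$. If $f\in L^2(M)$ is $a$-coherent and $F_af=0$, then $f=0$.}
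\smallskip

We know of no earlier result of this kind for general convex bodies, even for even functions on a body symmetric about $a$.

{\bf Plan of the Paper and Main Results.} Section 2 fixes notation and collects some integral formulas.

Section 3 treats hyperplane sections of Lipschitz hypersurfaces, convex or not. We show that the weight (\ref{weight}) perturbs the classical Funk transform by a contraction. This settles the case of interior centers.

For exterior centers the argument of Section 3 requires an integrability condition that fails even for constant functions on $\sn$. In Section 4 we therefore pass to a nonlocal operator of order one and prove an inequality of Kato type for it.

The main results are in Section 5. Besides Theorem \ref{main}, we prove a necessary and sufficient condition on $K$ and $a$ for the kernel to be given by $f=-W_af$ (Theorem \ref{kernel}), and we give reconstruction formulas (Theorem \ref{inv}). The proofs rest on a uniqueness theorem for the nonlocal operator, which is proved in Section 6.

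Section 7 shows that the main result is false in $L^p$ for every $p<2$ and false for centers on $M$. It also shows that the kernel may disappear altogether. When the condition of Theorem \ref{kernel} fails, we determine the kernel only in two situations: for interior centers with $k=n$, and for parallel slices of generic polytopes.

Several of our tools have classical models. The estimates in Section 3 and Lemma \ref{model} are in the spirit of the Cordes condition \cite{Co} and of the energy method of Mukhometov \cite{Mu}. Neumann series for weighted Radon transforms appear in \cite{Ku,Go}. Deriving Kato's inequality \cite{Ka} from positivity of a semigroup or resolvent is a known idea \cite{Si}, and so is the use of $\sqrt{t_+}$ as a barrier for the half-Laplacian; see, e.g., \cite{RS}.

\section{Preliminaries}

\subsection{Notation}
Functions on $M$ are real-valued. We write $dS$ for the area measure on a hypersurface and $\nu_x$ for its unit normal, which exists almost everywhere and is taken outward in the convex case. The area of $\Sp^j$ is $\sigma_j$. The letter $C$ stands for inessential constants, and $\asymp$ for two-sided estimates with such constants.

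We choose coordinates so that a finite center is $a=0$ and an infinite center is the direction of the last coordinate axis. In the second case ``through $a$'' means ``vertical'', and the weight in (\ref{W}) is replaced by $1$. The set $\cT_a$ of $k$-planes through $a$ carries its usual invariant measure.

Let $M'$ be the set of those $x\in M$ for which the line through $a$ and $x$ meets the interior of $K$. The map $\tau_a$ is a locally bi-Lipschitz involution of $M'$. Functions on $M'$ are extended to $M$ by zero. The set $M\setminus M'$ is empty for interior centers and has measure zero for strictly convex $K$, but in general it may have positive area.

\subsection{Integration over Sections}
Let $M$ be a Lipschitz hypersurface in $\R^{n+1}\setminus\{0\}$ and $\Phi\ge0$ a Borel function. The coarea formula \cite[3.2.22]{Fe}, applied to the two projections of $\{(x,\xi)\in M\times\sn: x\cdot\xi=0\}$, gives
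\begin{multline}\label{co1}
\int_{\sn}d\xi\int_{M\cap\xi^\perp}\Phi(x,\xi)\,d\sigma(x)\\
=\int_M\frac{dS(x)}{|x|}\int_{\sn\cap x^\perp}\Phi(x,\xi)\sqrt{1-(\nu_x\cdot\xi)^2}\,d\sigma(\xi).
\end{multline}
Similarly, for any Lipschitz hypersurface and any horizontal unit vector $\theta$,
\begin{equation}\label{co2}
\int_\R dt\int_{M\cap\{x\cdot\theta=t\}}\Phi(x)\,d\sigma(x)=\int_M\Phi(x)\sqrt{1-(\nu_x\cdot\theta)^2}\,dS(x).
\end{equation}
Since $n\ge2$, the averages of the square roots over $\xi$ and $\theta$ lie between positive constants.

Let $M=\partial K$ and $a\notin M$. Iterating these formulas, we get $\int_{\cT_a}F_a|f|\le C\|f\|_1$. Hence $F_af$ is defined almost everywhere for $f\in L^1(M)$, and $F_af=0$ is understood in this sense. The sections have uniformly bounded area, so $F_a:L^2(M)\to L^2(\cT_a)$ is bounded by the Schwarz inequality.

\subsection{The Classical Funk Transform}
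Let $(Fg)(\omega)=\int_{\sn\cap\omega^\perp}g\,d\sigma$, and let the subscript $e$ indicate even functions. The operator $F$ is self-adjoint in $L^2(\sn)$. It is an automorphism of $C^\infty_e(\sn)$ and an isomorphism of $L^2_e(\sn)$ onto the Sobolev space $H_e^{(n-1)/2}(\sn)$. For continuous $g$,
\begin{equation}\label{F2}
\|Fg\|_2^2=\sigma_{n-2}\int_{\sn}\int_{\sn}\frac{g(\xi)g(\eta)}{\sqrt{1-(\xi\cdot\eta)^2}}\,d\xi\,d\eta .
\end{equation}
These facts and explicit formulas for $F^{-1}$ can be found in \cite{H,Ru15,St}.

\subsection{A Representation of the Weight}
We have $1-\sqrt{1-t^2}=\sum_{j\ge1}c_jt^{2j}$ for $|t|\le1$, where $c_j>0$ and $\sum c_j=1$. For a vector $v$ of a Euclidean space, $|v|\le1$, set
\[
\Psi(v)=\big(\sqrt{c_j}\,v^{\otimes2j}\big)_{j\ge1}.
\]
This is a continuous even map into the Hilbert sum $\cH$ of the tensor powers, and
\begin{equation}\label{Psi}
\sqrt{1-(v\cdot\xi)^2}=1-\langle\Psi(v),\Psi(\xi)\rangle,\qquad |\Psi(v)|\le|v|^2 .
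\end{equation}

\section{Hyperplane Sections of Lipschitz Hypersurfaces}

In this section $k=n$, $a=0$, and $M$ is any Lipschitz hypersurface in $\R^{n+1}\setminus\{0\}$. We view $F_0f$ as an even function of the normal $\xi\in\sn$.

\begin{lemma}\label{V}
There is an operator $V:L^2_e(\sn)\to L^2_e(\sn;\cH)$ of norm at most $1$ such that $VFg=F(g\Psi)$ for all $g\in C_e^\infty(\sn)$.
\end{lemma}

\begin{proof}
Apply (\ref{F2}) to the components of $g\Psi$ and use (\ref{Psi}):
\begin{align*}
\|F(g\Psi)\|_2^2&=\sigma_{n-2}\iint g(\xi)g(\eta)\,\frac{1-\sqrt{1-(\xi\cdot\eta)^2}}{\sqrt{1-(\xi\cdot\eta)^2}}\,d\xi\,d\eta\\
&=\|Fg\|_2^2-\sigma_{n-2}\Big(\int_{\sn}g\,d\xi\Big)^2 .
\end{align*}
It remains to note that the functions $Fg$ are dense in $L_e^2(\sn)$.
\end{proof}

Put $\tilde x=x/|x|$ and $v_x=\nu_x-(\nu_x\cdot\tilde x)\tilde x$. For $f$ vanishing on the set where $\nu_x\cdot\tilde x=0$, that is, where $|v_x|=1$, define
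\[
(Nf)(\omega)=\frac12\sum_{x\in M\cap\R\omega}\frac{|x|^{n-1}f(x)}{|\nu_x\cdot\omega|},\qquad\omega\in\sn .
\]
Let $\cL(M)$ be the class of such $f$ with $N|f|\in L^2(\sn)$. By the area formula, for $f\in\cL(M)$ and bounded even $\Phi$,
\begin{equation}\label{area}
\int_Mf(x)\Phi(\tilde x)\,\frac{dS(x)}{|x|}=\int_{\sn}(Nf)\,\Phi\,d\omega .
\end{equation}

\begin{theorem}\label{lip}
If $f\in\cL(M)$, then
\begin{equation}\label{fact}
F_0f=F\big[Nf-V^*N(f\,\Psi(v))\big].
\end{equation}
If, in addition, $f$ is $0$-coherent and $F_0f=0$, then $f=0$.
\end{theorem}

\begin{proof}
For $\xi\perp x$ we have $\nu_x\cdot\xi=v_x\cdot\xi$. Hence, for $g\in C_e^\infty(\sn)$, formulas (\ref{co1}), (\ref{Psi}), and (\ref{area}) yield
\begin{align*}
\int_{\sn}(F_0f)\,g\,d\xi&=\int_Mf(x)\big[(Fg)(\tilde x)-\langle\Psi(v_x),F(g\Psi)(\tilde x)\rangle\big]\frac{dS(x)}{|x|}\\
&=\int_{\sn}\big[Nf-V^*N(f\,\Psi(v))\big]\,Fg\,d\omega .
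\end{align*}
This is (\ref{fact}). If $f$ is coherent, then $|Nf|=N|f|$. Thus $F_0f=0$ implies
\[
\big\|N|f|\big\|_2=\|V^*N(f\,\Psi(v))\|_2\le\big\|N(|f|\,|v|^2)\big\|_2 .
\]
Because $|v_x|<1$ wherever $f(x)\ne0$, this forces $f=0$.
\end{proof}

To invert $F_0$, we prescribe the proportions of the values of $f$ along each line. Fix $b\in\cL(M)$, $b\ge0$, such that $Nb$ is the indicator of a set $Z\subset\sn$. Define
\[
\cE\vp=V^*\big[\vp\,N(b\,\Psi(v))\big],\qquad\vp\in L^2_e(\sn).
\]

\begin{theorem}\label{series}
Let $f(x)=b(x)\vp(\tilde x)$, where $\vp\in L_e^2(\sn)$ vanishes off $Z$, and let $g=F_0f$. Then $(I-\cE)\vp=F^{-1}g$ and
\begin{equation}\label{neu}
\vp=\lim_{t\to1-}\sum_{j=0}^\infty t^j\cE^jF^{-1}g\qquad\text{in }L^2(\sn).
\end{equation}
If $|v_x|\le s<1$ on $M$, then $\|\cE\|\le s^2$, and one may set $t=1$.
\end{theorem}

\begin{proof}
The first equality follows from (\ref{fact}), since $Nf=\vp$. The function $|N(b\,\Psi(v))|\le N(b|v|^2)$ is less than $1$ almost everywhere, and it is at most $s^2$ if $|v_x|\le s$. Hence $\cE$ is a contraction with no nonzero fixed vector, and $\|\cE\|\le s^2$ in the second case. The sum in (\ref{neu}) equals $\vp-(1-t)(I-t\cE)^{-1}\cE\vp$. The last term tends to zero by the mean ergodic theorem.
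\end{proof}

\section{An Inequality of Kato Type}

Let $m\ge1$ and $w(\xi)=|A\xi|$, $\xi\in\R^m$, where $A$ is a positive semidefinite symmetric matrix. The Fourier multiplier $w(D)$ has the form
\begin{equation}\label{levy}
(w(D)u)(y)=\gamma_m\int_{\R^m}\frac{2u(y)-u(y+Ah)-u(y-Ah)}{|h|^{m+1}}\,dh
\end{equation}
with a constant $\gamma_m>0$, as one checks on $u(y)=e^{iy\cdot\xi}$. We use (\ref{levy}) as the definition for all $C^2$ functions that are $O(|y|^{1/2})$ at infinity. For an invertible matrix $B$ and $|v|<1$ we write
\[
w_{B,v}(\xi)=\sqrt{|B\xi|^2-(v\cdot B\xi)^2}.
\]

\begin{lemma}\label{model}
Given an invertible matrix $B$ and $0\le s<1$, there is $\eta>0$ with the following property. Let $\lambda_i(y)$, $v_i(y)$, $i=1,2$, and $B_y$ be measurable on $\R^m$, with
\[
\lambda_i\ge0,\qquad\lambda_1+\lambda_2=1,\qquad|v_i|\le s,\qquad\|B_y-B\|\le\eta .
\]
Then the operator
\[
(Pu)(y)=\sum_{i=1}^2\lambda_i(y)\,\big(w_{B_y,v_i(y)}(D)u\big)(y)
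\]
is bounded from $H^1(\R^m)$ to $L^2(\R^m)$, and the following hold.
\begin{enumerate}
\item[(a)] For $\chi\in C_c^\infty(\R^m)$, the commutator $P\chi-\chi P$ is bounded in $L^2$.
\item[(b)] For $\e>0$, the operator $I+\e P:H^1\to L^2$ has an inverse $J_\e$, and $J_\e\to I$ strongly in $L^2$ as $\e\to0$.
\item[(c)] If $g\ge0$, then $J_\e g\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a symbol has the form $p(y,\xi)=\langle\alpha(y),\beta(\xi)\rangle$, with $\alpha$ and $\beta$ taking values in a Hilbert space. The corresponding operator is $p(y,D)u=\langle\alpha,\beta(D)u\rangle$. With the unitary Fourier transform, Plancherel's theorem gives
\begin{equation}\label{pl}
\|p(y,D)u\|_2\le\sup|\alpha|\,\big\|\,|\beta|\,\hat u\,\big\|_2 .
\end{equation}
The space $H^{m+1}(\Sp^{m-1})$ embeds in $C^1(\Sp^{m-1})$; for $m=1$ it is just $\R^2$. Hence the equality $\langle q,\beta(\xi)\rangle=|\xi|\,q(\xi/|\xi|)$, for all $q$ in this space, defines a Lipschitz map $\beta$ of $\R^m$ into it, with $\beta(0)=0$. Let $\alpha(y)$ be the restriction of the symbol of $P$ to $|\xi|=1$. For small $\eta$ the function $\alpha$ is bounded, and $Pu=\langle\alpha,\beta(D)u\rangle$. So $P:H^1\to L^2$ is bounded.

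Up to a constant factor, the Fourier transform of $\beta(D)(\chi u)-\chi\beta(D)u$ is
\[
\int\hat\chi(\xi-\zeta)\,[\beta(\xi)-\beta(\zeta)]\,\hat u(\zeta)\,d\zeta .
\]
Since $\beta$ is Lipschitz, Young's inequality gives (a).

Let $P_0$ be the multiplier $|B\xi|$. By (\ref{Psi}), the symbol of $P-P_0$ is
\[
-\Big\langle\sum_i\lambda_i\Psi(v_i),\,|B\xi|\,\Psi\Big(\frac{B\xi}{|B\xi|}\Big)\Big\rangle+\sum_i\lambda_i\,(w_{B_y,v_i}-w_{B,v_i})(\xi).
\]
The norm of the last sum in $H^{m+1}(\Sp^{m-1})$ is at most $C\eta$. Applying (\ref{pl}) to both terms, we get
\begin{equation}\label{cordes}
\|(P-P_0)u\|_2\le\kappa\|P_0u\|_2,\qquad\kappa=s^2+C\eta .
\end{equation}
Fix $\eta$ so that $\kappa<1$. In the factorization
\[
I+\e P=\big[I+\e(P-P_0)(I+\e P_0)^{-1}\big](I+\e P_0)
\]
the first factor is within distance $\kappa$ of $I$. Hence $J_\e$ exists, and its norm in $L^2$ is at most $(1-\kappa)^{-1}$. For $u\in H^1$ we have $u-J_\e u=\e J_\e Pu\to0$, and (b) follows by density.

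To prove (c), let $\alpha_j$ be the convolutions of $\alpha$ with a nonnegative approximate identity in $C_c^\infty$. Set $P^{(j)}u=\langle\alpha_j,\beta(D)u\rangle$. This is an average of operators of the same form as $P$, so it satisfies (\ref{cordes}), and $(I+\e P^{(j)})^{-1}$ exists with the same bound. By dominated convergence, $P^{(j)}u\to Pu$ in $L^2$ for $u\in H^1$. The resolvent identity then shows that $(I+\e P^{(j)})^{-1}\to J_\e$ strongly. Thus it suffices to prove that $u=(I+\e P^{(j)})^{-1}g\ge0$ for $0\le g\in C_c^\infty$.

The difference quotients $\Delta_hu=(u(\cdot+h)-u)/|h|$ satisfy
\[
(I+\e P^{(j)})\Delta_hu=\Delta_hg-\e\langle\Delta_h\alpha_j,\beta(D)u(\cdot+h)\rangle .
\]
All derivatives of $\alpha_j$ are bounded. Hence $u\in H^2$ and, by iteration, $u$ belongs to all Sobolev spaces $H^l$. In particular, $u$ is smooth and vanishes at infinity. At a negative minimum of $u$, formula (\ref{levy}) would give $P^{(j)}u\le0$, and so $g<0$. This is impossible.
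\end{proof}

We now introduce the operator that arises from $F_a$. Let $L$ be a convex body in $\R^m\times\R$, whose points are written as $x=(y,z)$. Let $\Omega$ be the interior of its projection onto $\R^m$, and
\[
\Gamma=\{(y,z)\in\partial L:\ y\in\Omega\}.
\]
Over each $y\in\Omega$ there are two points $x_1(y),x_2(y)$ of $\Gamma$, the upper and the lower one. A continuous family $G_x$, $x\in L$, of positive definite quadratic forms on $\R^{m+1}$ will be called {\it admissible} if
\begin{equation}\label{adm}
G_x\big((\xi,0)\big)=c(x)^2|B_y\xi|^2,\qquad\xi\in\R^m,
\end{equation}
where $c>0$ is continuous and $B_y$ is a continuous invertible matrix depending on $y$ only. For almost all $x=(y,z)\in\partial L$ set
\begin{equation}\label{Lam}
w_x(\xi)=\min_{t\in\R}G_x\big((\xi,0)-t\nu_x\big)^{1/2},\qquad(\Lambda u)(x)=(w_x(D)u)(y).
\end{equation}
Here $w_x^2$ is a quadratic form, so $w_x(\xi)=|A_x\xi|$ with $A_x\ge0$. Write $\nu_x=(\nu',\nu'')\in\R^m\times\R$. Since $G_x$ is uniformly comparable with the Euclidean form,
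\begin{equation}\label{comp}
w_x(\xi)^2\asymp|\xi|^2-(\nu'\cdot\xi)^2\ge(\nu'')^2|\xi|^2 .
\end{equation}

Let $Q\subset\Omega$ be compact. Over every $y'\in Q$ lies the center of a ball of fixed radius contained in $L$. This ball is on one side of the tangent plane at $x$. Hence, for some $r_Q>0$,
\begin{equation}\label{ball}
|\nu'\cdot(y-y')|+|\nu''|\ge r_Q,\qquad y'\in Q .
\end{equation}
In particular, $|\nu''|\ge r_Q$ if $y\in Q$. Computing the minimum in (\ref{Lam}) and using (\ref{adm}) and (\ref{comp}), we obtain vectors $v(x)$ such that
\begin{equation}\label{loc}
w_x=c(x)\,w_{B_y,v(x)},\qquad|v(x)|\le s_Q<1\quad\text{for }y\in Q .
\end{equation}

\begin{lemma}\label{kato}
Let $G_x$ be admissible, and let $f\in L^2(\Gamma)$ satisfy $f(x_1(y))f(x_2(y))\ge0$ almost everywhere. Suppose that
\begin{equation}\label{eq}
\int_\Gamma f\,\Lambda u\,dS=0\qquad\text{for all }u\in C_c^\infty(\Omega).
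\end{equation}
Then $\int_\Gamma|f|\,\Lambda\psi\,dS\le0$ for all nonnegative $\psi\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\psi$ is supported in a small open ball $U$ with center $y_0$ and closure in $\Omega$. We take $U$ so small that $|v(x)|\le s<1$ and $\|B_y-B_{y_0}\|\le\eta$ over $U$, where $\eta$ corresponds to $B_{y_0}$ and $s$ in Lemma \ref{model}. Choose $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, equal to $1$ near the support of $\psi$. Functions of $y$ are also regarded as functions on $\Gamma$.

Over $U$, write $cf\,dS=\vp_i(y)\,dy$ on the $i$th sheet. The functions $\vp_1,\vp_2\in L^2(U)$ satisfy $\vp_1\vp_2\ge0$. Hence $\vp_i=\lambda_i\vp$, where $\vp=\vp_1+\vp_2$, $\lambda_i\ge0$, and $\lambda_1+\lambda_2=1$. Let $P$ be the operator of Lemma \ref{model} with the coefficients $\lambda_i$, $v(x_i(y))$, $B_y$ in $U$, and with the symbol $|B_{y_0}\xi|$ outside $U$. Put $\vp=0$ outside $U$. By (\ref{loc}),
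\begin{equation}\label{two}
\int_\Gamma f\chi\,\Lambda u\,dS=\int\vp\chi\,Pu\,dy,\qquad\int_\Gamma|f|\chi\,\Lambda u\,dS=\int|\vp|\chi\,Pu\,dy .
\end{equation}

We claim that $Ru=\Lambda(\chi u)-\chi\Lambda u$ is bounded from $L^2(\R^m)$ to $L^2(\Gamma)$. Over $U$ this is Lemma \ref{model}(a), applied to each sheet. If $y\notin U$, then by (\ref{levy})
\[
(Ru)(x)=-2\gamma_m\int\frac{\chi(y')u(y')\,dy'}{\det A_x\,|A_x^{-1}(y-y')|^{m+1}} .
\]
By (\ref{comp}), $\det A_x\asymp|\nu''|$ and
\[
|A_x^{-1}(y-y')|\asymp|y-y'|+\frac{|\nu'\cdot(y-y')|}{|\nu''|}\ge\frac1{C|\nu''|}.
\]
In the last step we used (\ref{ball}) with $Q=\operatorname{supp}\chi$ and the fact that $|y-y'|$ is bounded below. Thus the kernel is at most $C|\nu''|^m\le C$, and the claim follows.

If $u\ge0$ is smooth and supported in the interior of $\{\chi=1\}$, then $Ru=(1-\chi)\Lambda u\le0$ by (\ref{levy}). By approximation, $R(\psi\pm\psi\sgn\vp)\le0$, that is,
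\begin{equation}\label{Rsign}
|R(\psi\sgn\vp)|\le-R\psi .
\end{equation}

Applying (\ref{eq}) to $\chi u$ and using (\ref{two}), we get
\begin{equation}\label{weak}
\int\vp\chi\,Pu\,dy+\int_\Gamma f\,Ru\,dS=0
\end{equation}
for $u\in C_c^\infty(\R^m)$, and hence for all $u\in H^1$. Take $u_\e=J_\e(\psi\sgn\vp)$. By Lemma \ref{model}(c), $|u_\e|\le J_\e\psi$, so that
\[
\vp\,Pu_\e=\frac{|\vp|\psi-\vp u_\e}{\e}\ge|\vp|\,\frac{\psi-J_\e\psi}{\e}=|\vp|\,J_\e P\psi .
\]
We insert this in (\ref{weak}) and let $\e\to0$. By Lemma \ref{model}(b), (\ref{two}), and (\ref{Rsign}),
\[
0\ge\int|\vp|\chi\,P\psi\,dy+\int_\Gamma f\,R(\psi\sgn\vp)\,dS\ge\int_\Gamma|f|\,(\chi\Lambda\psi+R\psi)\,dS .
\]
Since $\chi\Lambda\psi+R\psi=\Lambda\psi$, the proof is complete.
\end{proof}

\section{Injectivity, Kernel, and Inversion of $F_a$}

The case of an exterior center depends on the following uniqueness theorem, whose proof is postponed to Section 6.

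\begin{theorem}\label{uniq}
Under the assumptions of Lemma \ref{kato}, $f=0$ almost everywhere on $\Gamma$.
\end{theorem}

We now deduce the main result.

\begin{theorem}\label{main}
Let $M$ be the boundary of a convex body $K\subset\R^{n+1}$, let $a\notin M$ be a finite or infinite center, and let $1<k\le n$. If $f\in L^2(M)$ is $a$-coherent and $F_af=0$, then $f=0$ almost everywhere on $M$.
\end{theorem}

\begin{proof}
{\it Step 1. Reduction to $k=n$.} We fix $k$ and use induction on $n$. Let $n>k$. Almost every hyperplane $E$ through $a$ either misses $K$ or meets its interior. In the latter case $M\cap E$ bounds a convex body in $E$. For almost all such $E$, the restriction of $f$ belongs to $L^2(M\cap E)$ by (\ref{co1}) or (\ref{co2}). It is $a$-coherent, and by Fubini's theorem its integrals over almost all $k$-planes in $E$ through $a$ vanish. By the induction hypothesis this restriction is zero. Now (\ref{co1}) or (\ref{co2}) with $\Phi=|f|$ gives $f=0$.

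So let $k=n$. If $a=0$ is interior to $K$, then $\nu_x\cdot\tilde x$ is bounded away from zero. Hence $\cL(M)=L^2(M)$, and Theorem \ref{lip} applies. It remains to consider exterior and infinite centers.

{\it Step 2. The function vanishes on $M'$.} If $a=0\notin K$, we may assume that $x_{n+1}>0$ on $K$, and we set
\[
\Theta x=(y,z)=\Big(\frac{(x_1,\dots,x_n)}{x_{n+1}},\ \frac1{x_{n+1}}\Big).
\]
If $a$ is infinite, $\Theta$ is the identity. In both cases $L=\Theta(K)$ is a convex body, and the lines through $a$ become vertical. Put $G_{\Theta x}(\zeta)=|(d\Theta_x)^{T}\zeta|^2$. Then $G((\xi,0))=c^2q_y(\xi)$, where
\begin{equation}\label{q}
c=z,\quad q_y(\xi)=|\xi|^2+(y\cdot\xi)^2\qquad\text{or}\qquad c=1,\quad q_y(\xi)=|\xi|^2,
\end{equation}
respectively. So $G$ is admissible, with $m=n$. By (\ref{Lam}), $w_{\Theta x}(\xi)$ is the length of the gradient of the function $x\mapsto y\cdot\xi$ along $M$.

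The level sets of this function are hyperplanes through $a$. Since $F_af=0$, the coarea formula gives
\begin{equation}\label{four}
\int_Mf(x)\,e^{iy\cdot\xi}\,w_{\Theta x}(\xi)\,dS(x)=0
\end{equation}
for almost all $\xi\in\R^n$, and by continuity for all $\xi$. Let $\tilde f\,dS$ be the image of $f\,dS$ under $\Theta$. The function $\tilde f\in L^2(\partial L)$ differs from $f\circ\Theta^{-1}$ by a positive factor. Integrating (\ref{four}) against $\hat u$, we get
\begin{equation}\label{glob}
\int_{\partial L}\tilde f\,\Lambda u\,dS=0
\end{equation}
for $u\in C_c^\infty(\R^n)$. By truncation, (\ref{levy}), and dominated convergence, (\ref{glob}) holds for all smooth $u$ that are bounded together with their derivatives.

The set $\partial L\setminus\Gamma$ lies in the cylinder $\partial\Omega\times\R$. At almost every point of it, $\nu_x=(\mu_y,0)$, where $\mu_y$ is the outward normal to $\partial\Omega$. Hence
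\[
w_x=c(x)\,\tilde w_y,\qquad\tilde w_y(\xi)=\min_{t\in\R}q_y(\xi-t\mu_y)^{1/2}.
\]
The range of $A_x$ is $\mu_y^\perp$. By (\ref{levy}), $(\tilde w_y(D)u)(y)$ depends only on the values of $u$ on the supporting hyperplane $y+\mu_y^\perp$ of $\Omega$. In particular, it is zero for $u\in C_c^\infty(\Omega)$. Thus (\ref{glob}) implies (\ref{eq}), and $\tilde f=0$ on $\Gamma$ by Theorem \ref{uniq}.

{\it Step 3. The function vanishes on $M\setminus M'$.} For $y\in\partial\Omega$, let $\phi(y)=\int c\tilde f\,dz$, the integral being taken over the segment of $L$ above $y$. Then $\phi\in L^2(\partial\Omega)$, and (\ref{glob}) becomes
\begin{equation}\label{wall}
\int_{\partial\Omega}\phi(y)\,(\tilde w_y(D)u)(y)\,dS(y)=0 .
\end{equation}
Since $\tilde f$ does not change sign on the segments, it suffices to show that $\phi=0$.

Write $y=(y',y_n)$, and let $\Omega_1\subset\R^{n-1}$ be the projection of $\Omega$. Take $u_1\in C_c^\infty(\Omega_1)$. Over the support of $u_1$, the upper and lower sheets of $\partial\Omega$ are a positive distance apart. Hence there is a smooth $u$, bounded with its derivatives, which vanishes when $y'\notin\operatorname{supp}u_1$, equals $u_1(y')$ on and above the upper sheet, and equals $0$ on and below the lower sheet. On the supporting hyperplanes at the points of the upper sheet over $\Omega_1$ we have $u=u_1(y')$. On the tangent hyperplanes at all other points of $\partial\Omega$ with a unique normal we have $u=0$.

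On functions of $y'$ alone, $\tilde w_y(D)$ acts as the multiplier $\tilde w_y((\xi',0))$. Therefore (\ref{wall}) is equation (\ref{eq}) for $m=n-1$, the body $\overline\Omega$, the forms $q_y$, and the function equal to $\phi$ on the upper sheet and to $0$ on the lower one. The family $q_y$ is admissible, because $q_y((\xi',0))$ does not depend on $y_n$ by (\ref{q}). By Theorem \ref{uniq}, $\phi=0$ almost everywhere on the set where the last coordinate of $\mu_y$ is positive. The same argument applies to each coordinate and each sign. Hence $\phi=0$.
\end{proof}

To discuss the kernel, we represent $M'$, up to a null set, as a pair of graphs over an open set $\cO$. If $a$ is infinite, $\cO\subset\R^n$ is the interior of the projection of $K$, and $h_1,h_2$ are the heights of the two sheets. If $a=0$, then $\cO$ consists of the unit vectors of the rays that meet the interior of $K$; for an interior center we keep only an open hemisphere. In this case the two points of $M'$ on the line $\R\omega$ are $r_1(\omega)\omega$ and $r_2(\omega)\omega$, $r_1>r_2$, and we put $h_i=\log|r_i|$. In all cases the functions $h_i$ are locally Lipschitz.

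\begin{theorem}\label{kernel}
Let $K$, $a$, and $k$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] For every measurable $\rho\ge0$, the operator $F_a$ is injective on the functions $f\in L^2(M')$ with $f=\rho\cdot(f\circ\tau_a)$. In particular, it is injective on those with $f=W_af$.
\item[(b)] The kernel of $F_a$ in $L^2(M')$ equals $\{f\in L^2(M'):f=-W_af\}$ if and only if
\begin{equation}\label{angle}
\nabla h_1=\pm\nabla h_2\quad\text{almost everywhere on }\cO,
\end{equation}
where the sign may depend on the point.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions in (a) form a linear space, and they are $a$-coherent because $\tau_a$ preserves null sets. So (a) follows from Theorem \ref{main}.

We prove (b) for $a=0$; for an infinite center the factors $|r_i|$ are omitted. Put $f_i(\omega)=|r_i|^{k-1}f(r_i\omega)$. Then $W_a$ interchanges $f_1$ and $f_2$. On the $i$th sheet $dS=|r_i|^n\sqrt{1+|\nabla h_i|^2}\,d\omega$. In the same way, for almost all $\tau$,
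\begin{equation}\label{graph}
(F_af)(\tau)=\sum_{i=1}^2\int_{\cO\cap\tau}f_i\,\sqrt{1+|\mathrm P_\tau\nabla h_i|^2}\,d\sigma,
\end{equation}
where $\mathrm P_\tau$ is the orthogonal projection onto the tangent space of $\cO\cap\tau$.

Assume (\ref{angle}). Then $W_a$ is a bounded involution of $L^2(M')$, and $F_aW_a=F_a$ by (\ref{graph}). Hence $f=-W_af$ implies $F_af=0$. Conversely, $F_af=0$ implies $F_a(f+W_af)=0$, and so $f+W_af=0$ by (a).

Now assume that $F_a$ annihilates all $f$ with $f=-W_af$. In (\ref{graph}), let $f_1=-f_2$ run over a countable dense subset of $C_c(\cO)$. We find that $|\mathrm P_\tau\nabla h_1|=|\mathrm P_\tau\nabla h_2|$ almost everywhere on $\cO\cap\tau$, for almost all $\tau$. By Fubini's theorem and continuity in $\mathrm P$, at almost every point of $\cO$ we have $|\mathrm P\nabla h_1|=|\mathrm P\nabla h_2|$ for all orthogonal projections $\mathrm P$ of rank $k-1$ in the tangent space. Since $1\le k-1<n$, these projections span the symmetric matrices. Hence $\nabla h_1\otimes\nabla h_1=\nabla h_2\otimes\nabla h_2$, which is (\ref{angle}).
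\end{proof}

For a sphere, $h_1+h_2$ is constant; for finite $a$ this is the theorem on the power of a point. So Theorem \ref{kernel} contains \cite[Theorems 3.2, 5.3]{AR2}. Condition (\ref{angle}) also holds if $K$ is symmetric about $a$, or if $a$ is infinite and $K$ is symmetric in a horizontal hyperplane. Thus the Minkowski--Funk theorem is valid on the boundary of every origin-symmetric convex body: the kernel of $F_0$ in $L^2(M)$ consists exactly of the odd functions.

Let $X=\{f\in L^2(M'):f=W_af\}$. This is a closed subspace, and we denote by $T:X\to L^2(\cT_a)$ the restriction of $F_a$ to it.

\begin{theorem}\label{inv}
Let $K$, $a$, and $k$ be as in Theorem \ref{main}. Let $f\in X$ and $g=F_af$.
\begin{enumerate}
\item[(a)] If $0<\gamma\le\|T\|^{-2}$, then $f=\gamma\sum_{j\ge0}(I-\gamma T^*T)^jT^*g$ in $L^2(M)$.
\item[(b)] Let $k=n$, let $a=0$ be interior to $K$, and let $r\le|x|\le R$ on $M$, $r>0$. Then $F_0$ is an isomorphism of $X$ onto $H_e^{(n-1)/2}(\sn)$, with inverse
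\begin{equation}\label{inv2}
f(x)=b(x)\sum_{j=0}^\infty(\cE^jF^{-1}g)(\tilde x),\qquad b(x)=\frac{|x|^{1-n}}{(N|\cdot|^{1-n})(\tilde x)} .
\end{equation}
Here $\|\cE\|\le1-r^2/R^2$. The kernel of $F_0$ in $L^2(M)$ is the range of the bounded projection $I-T^{-1}F_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The series in (a) is Landweber's iteration \cite{La}. Its remainder is $(I-\gamma T^*T)^lf$, which tends to zero by the spectral theorem because $T$ is injective.

In (b), $K$ contains the ball $|x|\le r$. Hence $\nu_x\cdot\tilde x\ge r/R$ and $|v_x|^2\le1-r^2/R^2$. We have $Nb=1$, and $\vp\mapsto b(x)\vp(\tilde x)$ is an isomorphism of $L_e^2(\sn)$ onto $X$. By Theorem \ref{series}, $F_0$ corresponds under it to $F(I-\cE)$, where $\|\cE\|\le1-r^2/R^2$. This gives the isomorphism and (\ref{inv2}). Finally, by (\ref{fact}), $F_0$ maps all of $L^2(M)$ boundedly into $H_e^{(n-1)/2}(\sn)$. Hence $T^{-1}F_0$ is a bounded projection onto $X$ with the same kernel as $F_0$.
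\end{proof}

\section{Proof of Theorem \ref{uniq}}

We test the inequality of Lemma \ref{kato} against approximations of the square root of the distance to $\partial\Omega$. The error lives in a thin strip along the edge of $\Gamma$, and the next lemma controls it.

\begin{lemma}\label{strip}
Let $L\subset\R^{m+1}$ be a convex body, and let $\nabla_L$ be the gradient along $\partial L$. There is a constant $C$ such that
\[
\int_{\partial L\cap\{|\phi|<\e\}}|\nabla_L\phi|^2\,dS\le C\e
\]
for all $\e>0$ and all smooth concave $\phi$ on $\R^{m+1}$ with $|\nabla\phi|\le1$.
\end{lemma}

\begin{proof}
Cover $\partial L$ by finitely many pieces, each of which is, in suitable orthonormal coordinates $(s,t)$, the graph $t=p(s)$ of a convex Lipschitz function on a cube. Put $U(s)=\phi(s,p(s))$. It suffices to bound the integral of $|\nabla U|^2$ over $\{|U|<\e\}$.

The function $\phi(s,t)-t$ is concave and nonincreasing in $t$, so $U-p$ is concave. Thus $U$ is the sum of a concave and a convex function, with Lipschitz constants independent of $\phi$. On any segment $I$ of the cube parallel to an edge, the derivative $U'$ is therefore bounded and has bounded variation, uniformly in $\phi$ and $I$. Let $U_\e=\max(-\e,\min(U,\e))$. Integration by parts gives
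\[
\int_{I\cap\{|U|<\e\}}(U')^2=\int_IU_\e'\,U'\le\e\big(2\sup|U'|+\operatorname{Var}U'\big)\le C\e .
\]
We integrate over the parallel segments and sum over the $m$ directions.
\end{proof}

The function $\sqrt{t_+}$ has the Poisson extension $\operatorname{Re}\sqrt{t+is}$, $s>0$. Taking the normal derivative, we see that $|D|\sqrt{t_+}$ equals $0$ for $t>0$ and $-\frac12|t|^{-1/2}$ for $t<0$, as a locally integrable function. Let $g$ be the convolution of $\sqrt{t_+}$ with a smooth probability density supported in $(1,2)$, and let $g_\e(t)=\sqrt\e\,g(t/\e)$. Then $g_\e$ is smooth and nondecreasing, vanishes for $t\le\e$, and satisfies
\begin{equation}\label{bar}
\big||D|g_\e\big|\le C\e^{-1/2}\ \text{ on }\R,\qquad|D|g_\e=0\ \text{ on }[2\e,\infty).
\end{equation}

Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Since $\Omega$ is convex, $\delta$ is concave and $1$-Lipschitz on $\R^m$. Let $\delta_\e$ be its convolution with an even nonnegative mollifier supported in the ball of radius $\e$. Then $\delta_\e$ is smooth and concave, $|\nabla\delta_\e|\le1$, and $\delta-\e\le\delta_\e\le\delta$. The functions
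\[
\psi_\e=g_\e\circ\delta_\e
\]
are nonnegative, belong to $C_c^\infty(\Omega)$, and tend to $\sqrt\delta$ on $\Omega$ as $\e\to0$.

Fix $x=(y,z)\in\Gamma$ at which the normal exists. Put $\zeta=\nabla\delta_\e(y)$ and $\ell(y')=\delta_\e(y)+\zeta\cdot(y'-y)$. By concavity, $\psi_\e\le g_\e\circ\ell$, with equality at $y$. On functions of $\ell$, the operator $w_x(D)$ acts as $w_x(\zeta)|D|$. Hence (\ref{levy}) gives
\[
(\Lambda\psi_\e)(x)=w_x(\zeta)\,(|D|g_\e)(\delta_\e(y))+2\gamma_m\int\frac{(g_\e\circ\ell-\psi_\e)(y+A_xh)}{|h|^{m+1}}\,dh .
\]
The integrand is nonnegative. If $|A_xh|>\operatorname{diam}\Omega$ and $\zeta\cdot A_xh\ge0$, its numerator is at least $\psi_\e(y)$. By the symmetry $h\mapsto-h$, the second term is therefore at least $\kappa(x)\psi_\e(y)$, where
\[
\kappa(x)=\gamma_m\int_{|A_xh|>\operatorname{diam}\Omega}\frac{dh}{|h|^{m+1}}>0
\]
does not depend on $\e$.

Let $\Gamma_\e=\{x\in\Gamma:\delta_\e(y)<2\e\}$. Lemma \ref{kato} and (\ref{bar}) now yield
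\begin{equation}\label{last}
\int_\Gamma|f|\,\kappa\,\psi_\e\,dS\le C\e^{-1/2}\int_{\Gamma_\e}|f|\,w_x(\nabla\delta_\e)\,dS .
\end{equation}
Put $\phi(y,z)=\delta_\e(y)$. By (\ref{comp}), $w_x(\nabla\delta_\e)\le C|\nabla_L\phi|$. On $\Gamma_\e$ we have $|\phi|<2\e$ and $0<\delta<3\e$. By the Schwarz inequality and Lemma \ref{strip}, the right-hand side of (\ref{last}) does not exceed
\[
C\Big(\int_{\Gamma\cap\{0<\delta<3\e\}}f^2\,dS\Big)^{1/2},
\]
which tends to zero with $\e$. By Fatou's lemma, $\int_\Gamma|f|\,\kappa\sqrt\delta\,dS=0$. Hence $f=0$ almost everywhere on $\Gamma$. \qed

\section{Sharpness of the Assumptions and an Example}

\begin{proposition}\label{sharp}
Let $1<k\le n$.
\begin{enumerate}
\item[(a)] Both for an exterior and for an infinite center, there exist a convex body and a nonzero $a$-coherent function $f$ such that $F_af=0$ and $f\in L^p(M)$ for all $p<2$.
\item[(b)] There exist a convex body, a center $a\in M$, and a nonzero bounded function with $F_af=0$ which has constant sign on every line through $a$, the point $a$ excepted.
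\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $I_k=\int_0^1s^{k-2}(1-s^2)^{-1/2}ds$. For an infinite center, let $K=\{(y,z):|y|\le1,\ 0\le z\le1\}$. Set $f=(1-|y|^2)^{-1/2}$ on the open top face, $f=0$ on the open bottom face, and $f=-I_k$ on the lateral surface. A vertical $k$-plane cuts the top face in a $(k-1)$-ball of some radius $\varrho$. The top contributes $\sigma_{k-2}\varrho^{k-2}I_k$, and the lateral surface contributes the opposite amount.

For $a=0$, fix $0<c<1$ and let
\[
K=\{x:\ |x|\le1,\ x_{n+1}\ge c|x|,\ x_{n+1}\ge c/2\}.
\]
Set $f=x_{n+1}(x_{n+1}^2-c^2)^{-1/2}$ on the open spherical cap and $f=0$ on the open flat face. A subspace $\tau$ meeting the interior of $K$ cuts the cap in a cap of $\sn\cap\tau$ of some angular radius $\vartheta$. At angular distance $\theta$ from its center, $x_{n+1}=c\cos\theta/\cos\vartheta$. So the cap contributes
\[
\sigma_{k-2}\int_0^\vartheta\frac{\cos\theta\,\sin^{k-2}\theta}{\sqrt{\sin^2\vartheta-\sin^2\theta}}\,d\theta=\sigma_{k-2}I_k\sin^{k-2}\vartheta .
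\]
The section of the conical surface has area $\sigma_{k-2}\sin^{k-2}\vartheta\int_{1/2}^1r^{k-2}dr$. Hence a suitable negative constant value of $f$ on the conical surface gives $F_0f=0$. Both functions are coherent and belong to $L^p(M)$ for all $p<2$.

(b) Let $K=\{|x|\le1,\ x_{n+1}\ge0\}$ and $a=0$. Almost every $\tau$ cuts the curved part of $M$ in a unit hemisphere and the flat part in a unit $(k-1)$-ball. Take $f=1$ on the open curved part and a suitable negative constant on the closed flat part.
\end{proof}

The bodies in Proposition \ref{sharp} are not strictly convex, and we do not claim that the exponent $2$ is optimal for each individual body.

By Theorem \ref{kernel}, the description of the kernel in \cite{AR2} does not carry over to all convex bodies. Our last statement shows that there may be no kernel at all.

\begin{proposition}
Let $a$ be infinite, and let $K$ be a polytope whose facets are graphs of affine functions with gradients $p_j\in\R^n$. If $p_i\ne\pm p_j$ for $i\ne j$, then $\Pi_a$ is injective on all of $L^1(M)$, for every $1<k\le n$.
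\end{proposition}

\begin{proof}
The assumption is inherited by almost every section by a vertical hyperplane. As in Step 1 of the proof of Theorem \ref{main}, we may therefore assume that $k=n$. If $\Pi_af=0$, then (\ref{four}) holds and takes the form
\[
\sum_j\sqrt{Q_j(\xi)}\,\Phi_j(\xi)=0,\qquad Q_j(\xi)=|\xi|^2-\frac{(p_j\cdot\xi)^2}{1+|p_j|^2}.
\]
Here $\Phi_j(\xi)$ is the integral of $fe^{iy\cdot\xi}$ over the $j$th facet, an entire function of $\xi$. The forms $Q_j$ are positive definite, distinct, and have largest eigenvalue $1$, so no two of them are proportional. Hence, for generic $\xi_0,\xi_1\in\R^n$, the real quadratic polynomials $t\mapsto Q_j(\xi_0+t\xi_1)$ have simple nonreal roots, and no two of them share a root. Analytic continuation in $t$ around a root of the $j$th polynomial changes the sign of the $j$th term only. It follows that every $\Phi_j$ vanishes, and so $f=0$.
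\end{proof}

\end{document}
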